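\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newcommand{\cw}{\mathrm{cw}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{A short proof of the dichotomy for power-bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonomo, Grippo, Milani\v c, and Safe determined the pairs of connected graphs $A,B$ for which some fixed power of the $\{A,B\}$-free graphs has bounded clique-width. We give a short proof of their theorem, starting from the definition of clique-width. One counting argument handles all the unbounded cases, and one vertex ordering handles all the bounded ones. In the bounded cases, the proof also shows that the $d$-th powers have clique-width at most $3d$ for all sufficiently large $d$.
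\end{abstract}

\section{Introduction}

This paper concerns the effect of graph powers on clique-width. The \emph{$d$-th power} $G^d$ of a graph $G$ has vertex set $V(G)$, two distinct vertices being adjacent when their distance in $G$ is at most $d$. Many hard problems become tractable when the \emph{clique-width} $\cw(G)$ is bounded, and many problems about distances in $G$ are problems about adjacency in $G^d$. This led Bonomo, Grippo, Milani\v c, and Safe~\cite{BGMS} to call a graph class $\mathcal G$ \emph{of power-bounded clique-width} if there are positive integers $d$ and $\ell$ with $\cw(G^d)\le \ell$ for all $G\in\mathcal G$, and \emph{of power-unbounded clique-width} otherwise.

Their main theorem decides this property for every class defined by two connected forbidden induced subgraphs. It holds exactly when one of the two graphs is a path, or when one is a subdivided claw with a leg of length one and the other is the line graph of such a subdivided claw (Theorem~\ref{thm:main} below). The result is surveyed in~\cite[Section~7.2]{DJP}, and we know of no proof other than the original one. We simplify both of its directions.

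First, necessity rests on four families of graphs: subdivided walls, their line graphs, unit interval graphs, and bipartite permutation graphs. In~\cite{BGMS}, their powers are treated by separate arguments. These draw on the relation between treewidth and clique-width in graphs of bounded degree~\cite{CO} and in line graphs~\cite{GW}, and on lower bounds from~\cite{GR,HMPR,LRbip}. We observe that all four families contain the same configuration, which we call a \emph{helix}, and we show by a direct count that a helix forces large clique-width in every power (Theorem~\ref{thm:helix}). Neither treewidth nor any earlier lower bound is needed.

Second, sufficiency starts from a local fact: in a prime graph of the class, the midpoint of a long shortest path has degree two. This fact and the reduction to prime graphs are due to~\cite{BGMS}, and we prove both again. The original proof continues with a case analysis on the distances between vertices of degree at least three. It then applies a general theorem on subdivisions of graphs of bounded diameter, which depends on results about edge deletion and diameter, vertex deletion and clique-width, and powers of paths. We replace all of this by looking at a single maximal path of vertices of degree two. Every other vertex is close to one of its ends (Lemma~\ref{lem:thread}), and listing this path first gives a vertex ordering that bounds the clique-width of $G^d$ by $3d$ (Theorem~\ref{thm:upper}). Finer structural descriptions are known for some claw-free special cases~\cite{CFSTY,GJM}; we do not use them.

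Section~\ref{sec:prelim} fixes the notation and proves the few standard facts we need. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and the upper bound, and Section~\ref{sec:main} combines them. Section~\ref{sec:discussion} records two by-products. The references serve only for attribution: no proof depends on them.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graphs and graph classes.}
Graphs are simple, and they are finite except for the host graphs of Section~\ref{sec:lower}. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and it is \emph{$\mathcal F$-free} if it contains no member of $\mathcal F$. The \emph{length} of a path is its number of edges, and a \emph{geodesic} is a shortest path between its ends. Two vertices are \emph{true twins} if they have the same closed neighborhood.

For $i,j,k\ge1$, the tree $S_{i,j,k}$ consists of three paths of lengths $i$, $j$, $k$ with one common end, and $T_{i,j,k}$ is its line graph. Thus $S_{1,1,1}$ is the claw and $T_{1,1,1}$ is the triangle. Note that $S_{1,k,k}$ is a path on $2k+1$ vertices plus a vertex adjacent to the middle one, and $T_{1,k,k}$ is a path on $2k$ vertices plus a vertex adjacent to the middle two.

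\bigskip
\noindent{\bf Clique-width.}
An \emph{expression} builds a labeled graph by creating labeled vertices, taking disjoint unions, joining all vertices of one label to all vertices of another, and renaming labels. The clique-width $\cw(H)$ is the least number of labels in an expression for $H$; see~\cite{CO}. Clearly, a complete graph has clique-width at most $2$, and the clique-width of a disjoint union is at most the maximum over its parts. For $X\subseteq V(H)$, let
\[
\nu_H(X)=\bigl|\{N_H(x)\setminus X \mid x\in X\}\bigr|
\]
be the number of different neighborhoods that the vertices of $X$ have outside $X$. The following facts are standard; see, e.g.,~\cite{CO,Gurski,LRrel}.

\begin{proposition}\label{prop:cw}
Let $H$ be a graph.
\begin{enumerate}[(i)]
\item For every $U\subseteq V(H)$ with $|U|\ge2$, there is a set $X\subseteq V(H)$ with $\nu_H(X)\le\cw(H)$ and $|U|/3\le|X\cap U|\le 2|U|/3$.
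\item If $V(H)$ can be ordered so that $\nu_H(X)\le \ell$ for every initial segment $X$, then $\cw(H)\le \ell+1$.
\item Adding a true twin of a vertex of $H$ gives a graph of clique-width at most $\max\{2,\cw(H)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In an optimal expression, take a minimal subexpression with more than $2|U|/3$ vertices of $U$. It is a disjoint union; let $X$ be the vertex set of an operand holding at least half of these vertices. Vertices that share a label in this operand are treated alike from then on, so they have the same neighbors outside $X$.

(ii) Add the vertices in order, keeping one label for each neighborhood outside the current segment. Give the next vertex a spare label, join it to the labels of its neighbors, and merge the labels whose outside neighborhoods now coincide.

(iii) Where the vertex is created, create instead two adjacent vertices and give both its label.
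\end{proof}

\noindent{\bf Modules.}
A \emph{module} of $G$ is a vertex set $M$ such that each vertex outside $M$ with a neighbor in $M$ is adjacent to all of $M$. The graph $G$ is \emph{prime} if it has no module $M$ with $1<|M|<|V(G)|$. The next statement is a form of~\cite[Proposition~2.4]{BGMS}.

\begin{proposition}\label{prop:module}
If $G$ is connected and not prime, then it has a proper induced subgraph $F$ such that $\cw(G^d)\le\max\{2,\cw(F^d)\}$ for all $d\ge2$.
\end{proposition}

\begin{proof}
Take a module $M$ with $1<|M|<|V(G)|$, and obtain $F$ by deleting all of $M$ except one vertex $v$. Some vertex outside $M$ is adjacent to all of $M$, so $M$ is a clique in $G^d$. A geodesic starting outside $M$ has at most one vertex in $M$, and that vertex can be exchanged for any other vertex of $M$. Hence distances in $F$ are the same as in $G$, and each vertex outside $M$ is equally far from all vertices of $M$. So $G^d$ arises from $F^d$ by adding true twins of $v$, and Proposition~\ref{prop:cw}(iii) applies.
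\end{proof}

\section{A sufficient condition for power-unbounded clique-width}\label{sec:lower}

All our lower bounds come from the following configuration. One may picture a sequence winding around a cylinder, with $r$ terms in each turn.

\begin{definition}
Let $r\ge1$ be an integer. An \emph{$r$-helix} in an infinite graph $\Gamma$ is a sequence $(v_i)_{i\in\Z}$ of vertices such that, for some integer $\lambda$ and all $i,j\in\Z$,
\begin{enumerate}
\item[\rm(H1)] $v_i$ is adjacent to $v_{i+r}$;
\item[\rm(H2)] $\dist_\Gamma(v_i,v_j)\ge |i-j|/r$;
\item[\rm(H3)] $\dist_\Gamma(v_i,v_{i+1})\le\lambda$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:helix}
If $\Gamma$ has an $r$-helix, then for every $d\ge1$ it has a finite induced subgraph $G$ with $\cw(G^d)\ge dr$.
\end{theorem}

\begin{proof}
Put $s=dr$, $K=r(d+2\lambda)+1$, and $n=3s^2K$. For $1\le i<n$, choose a path $Q_i$ of length at most $\lambda$ from $v_i$ to $v_{i+1}$, and let $G$ be the subgraph of $\Gamma$ induced by the vertices of these paths. Distances in $G$ are at least those in $\Gamma$, so (H2) holds in $G$. Suppose that $\cw(G^d)<s$. By Proposition~\ref{prop:cw}(i), there is a set $X$ with $\nu_{G^d}(X)<s$ such that $X$ and its complement each contain at least $s^2K$ of the vertices $v_1,\dots,v_n$.

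Call an index $i<n$ a \emph{switch} if exactly one of $v_i,v_{i+1}$ is in $X$. For a switch $i$, the path $Q_i$ has an edge $x_iy_i$ with $x_i\in X$ and $y_i\notin X$. If $i$ and $j$ are switches with $|i-j|\ge K$, then
\[
\dist_G(x_i,y_j)\ge K/r-2\lambda>d,
\]
so in $G^d$ the vertex $y_j$ is adjacent to $x_j$ and not to $x_i$. Therefore each residue class modulo $K$ has fewer than $s$ switches, and the switches cut $v_1,\dots,v_n$ into at most $sK$ intervals. It follows that some $s$ consecutive terms lie in $X$ and some $s$ consecutive terms lie outside $X$. By symmetry, assume that the former come first.

Each residue class modulo $s$ meets both of these blocks, and so it has an index $i$ with $v_i\in X$ and $v_{i+s}\notin X$, where $1\le i\le n-s$. Choose one such index in each class. If $i<j$ are two of them, then in $G^d$ the vertex $v_{j+s}$ is adjacent to $v_j$ by (H1), and not to $v_i$ by (H2). Hence $\nu_{G^d}(X)\ge s$, a contradiction.
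\end{proof}

\subsection{Four graphs with a helix}

Let $r\ge3$ be odd, let $t\ge2$, and put $q=rt+1$. We use the following versions of the four families considered in~\cite{BGMS}.
\begin{itemize}
\item $I_r$ has vertex set $\Z$, with $i$ adjacent to $j$ when $1\le|i-j|\le r$.
\item $J_r$ is the spanning subgraph of $I_r$ formed by the edges $\{i,j\}$ with $i-j$ odd.
\item $W_{r,t}$ is obtained from the graph on $\Z$ with edges $\{i,i+r\}$ by adding, for every multiple $i$ of $q$, a new path of length $t$ from $i$ to $i+1$. We call these paths \emph{rungs}.
\item $L_{r,t}$ is the line graph of $W_{r,t}$.
\end{itemize}

\begin{proposition}\label{prop:hosts}
These graphs have the following properties.
\begin{enumerate}[(i)]
\item Each of the four has an $r$-helix.
\item $I_r$ is claw-free, $J_r$ is triangle-free, and both are $\{S_{2,2,2},T_{2,2,2}\}$-free.
\item Let $H$ be a connected graph with fewer than $t$ vertices that is not a path. If $W_{r,t}$ contains $H$, then $H$ is some $S_{i,j,k}$. If $L_{r,t}$ contains $H$, then $H$ is some $T_{i,j,k}$.
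\end{enumerate}
\end{proposition}

\begin{proof}
(i) In $I_r$, $J_r$, and $W_{r,t}$, take $v_i=i$. Conditions (H1) and (H2) hold because $\{i,i+r\}$ is an edge, and no edge or rung joins integers more than $r$ apart. In $I_r$ and $J_r$, condition (H3) holds with $\lambda=1$. In $W_{r,t}$, since $\gcd(q,r)=1$, there is $j$ with $0\le j<q$ such that $q$ divides $i+jr$. Going from $i$ to $i+jr$, along the rung, and back to $i+1$ takes at most $2q+t$ steps.

In $L_{r,t}$, let $v_i$ be the edge $\{i,i+r\}$, so that (H1) holds. The distance between two distinct edges is one more than the least distance between their ends. This gives (H3), and it gives (H2) because any end of $v_i$ differs from any end of $v_j$ by at least $|i-j|-r$.

(ii) The graph $J_r$ is bipartite. In $I_r$, two of any three neighbors of a vertex lie on the same side of it and are adjacent. For the last assertion we use the familiar asteroidal triple argument~\cite{LB}. In $S_{2,2,2}$ and in $T_{2,2,2}$, any two of the three vertices of degree one are joined by a path avoiding the closed neighborhood of the third. Suppose that these vertices are $x<y<z$ in an induced copy in $I_r$ or $J_r$. The path from $x$ to $z$ has an edge $uv$ with $u<y<v\le u+r$. Then $y$ is adjacent to $u$ or to $v$ (in $J_r$, because $u$ and $v$ have different parities), a contradiction.

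(iii) In $W_{r,t}$, the integers congruent to $0$ or $1$ modulo $q$ have degree three, and all other vertices have degree two. Any two vertices of degree three are at distance at least $t$. Indeed, a path of length $j$ between them with $1\le j<t$ uses no rung, so its ends differ by $jr$; but $1<jr<q-1$, so $jr\not\equiv0,\pm1\pmod q$. Also, every cycle uses a rung. Hence a connected subgraph with at most $t$ vertices is a tree with at most one vertex of degree three, that is, a path or some $S_{i,j,k}$. Finally, a connected induced subgraph of $L_{r,t}$ with fewer than $t$ vertices is the line graph of such a subgraph.
\end{proof}

\section{A sufficient condition for power-bounded clique-width}\label{sec:upper}

All the bounded cases of the dichotomy are covered by one statement.

\begin{theorem}\label{thm:upper}
Let $k\ge2$ and $d\ge4k+8$. Then $\cw(G^d)\le3d$ for every $\{S_{1,k,k},T_{1,k,k}\}$-free graph $G$.
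\end{theorem}

Put $c=k+2$, and call a vertex \emph{deep} if it is the midpoint of a geodesic of length $2c$. We need two lemmas. The first one, together with the idea of its proof, comes from Claims~1 and~2 in the proof of~\cite[Lemma~6.7]{BGMS}.

\begin{lemma}\label{lem:deep}
In a prime $\{S_{1,k,k},T_{1,k,k}\}$-free graph, every deep vertex has degree two.
\end{lemma}

\begin{proof}
Given a geodesic $P=p_0p_1\dots p_{2c}$, let $M_j$ be the set of common neighbors of $p_{j-1}$ and $p_{j+1}$. Replacing $p_j$ with any vertex of $M_j$ gives another geodesic, with the same set $M_j$. We claim that, for every such geodesic,
\begin{equation}\label{eq:nbrs}
N(p_i)\subseteq M_{i-1}\cup M_i\cup M_{i+1}\qquad\text{whenever } |i-c|\le2 .
\end{equation}
Let $w\in N(p_i)$. If $w$ is on $P$, then $w=p_{i\pm1}\in M_{i\pm1}$. Otherwise, the neighbors of $w$ on $P$ lie among three consecutive vertices. As $P$ extends at least $k$ steps on each side of $p_i$, a single neighbor would give an induced $S_{1,k,k}$, and exactly two consecutive neighbors would give an induced $T_{1,k,k}$. So the first and last neighbors are $p_{j-1}$ and $p_{j+1}$ for some $j$ with $|j-i|\le1$. This proves~\eqref{eq:nbrs}.

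Next we show that $M_i$ is a module when $|i-c|\le1$. Let $w\notin M_i$ have a neighbor in $M_i$, which we may take to be $p_i$. By~\eqref{eq:nbrs} and symmetry, we may assume $w\in M_{i+1}$. Let $y\in M_i$, and apply~\eqref{eq:nbrs} at $p_{i-1}$ to the geodesic in which $w$ replaces $p_{i+1}$. It shows that $y$ is adjacent to $p_{i-3}$, to $p_{i-2}$, or to $w$. The first two are impossible, since $y$ is adjacent to $p_{i+1}$ and $P$ is a geodesic. So $w$ is adjacent to every $y\in M_i$.

As the graph is prime and $p_{i-1}\notin M_i$, we get $M_i=\{p_i\}$ for $|i-c|\le1$. Now~\eqref{eq:nbrs} gives $N(p_c)=\{p_{c-1},p_{c+1}\}$.
\end{proof}

\begin{lemma}\label{lem:thread}
Let $G$ be a connected graph of diameter at least $4c$ whose deep vertices all have degree two. Then either $G$ is a cycle, or it has an induced path $R=u_1\dots u_m$ of vertices of degree two with the following property. If $a$ and $b$ are the neighbors of $u_1$ and $u_m$ outside $R$ (possibly $a=b$), then $G-R$ is covered by its two balls of radius $c-1$ centered at $a$ and $b$.
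\end{lemma}

\begin{proof}
Let $x$ be the midpoint of a geodesic of length $4c$. In the subgraph induced by the vertices of degree two, let $R$ be the component of $x$. The middle $2c+1$ vertices of the geodesic are deep, so they lie in $R$, and every vertex outside $R$ is at distance more than $c$ from $x$. If $R$ is a cycle, then $G=R$. Otherwise $R$ is a path, and $a$ and $b$ do not have degree two, so they are not deep.

A geodesic from a vertex $z$ of $G-R$ to $x$ first enters $R$ from $a$ or $b$, say from $a$. Its part after $a$ has length more than $c$. Since $a$ is not deep, its part from $z$ to $a$, which lies in $G-R$, has length less than $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected, and it is prime by Proposition~\ref{prop:module}. Its diameter exceeds $d\ge4c$, since $G^d$ is not complete. By Lemma~\ref{lem:deep}, we can take $R=u_1\dots u_m$ as in Lemma~\ref{lem:thread}; if $G$ is a cycle, let $R=G$, numbered cyclically. Order $V(G)$ by listing $u_1,\dots,u_m$ first and the other vertices arbitrarily. Let $X$ be a nonempty initial segment. We count the neighborhoods outside $X$, in $G^d$, of the vertices of $X$.

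Let $X\cap V(R)=\{u_1,\dots,u_i\}$. A path of $G$ can leave this set only from $u_1$ or $u_i$. So only its first $d$ and last $d$ vertices can be within distance $d$ of a vertex outside $X$. Thus it contributes at most $2d+1$ neighborhoods, counting the empty one.

If $X$ also has vertices outside $R$, then $X$ includes all of $R$, and it suffices to count the closed neighborhoods in $G^d-R$. If $G-R$ is connected, then the two balls meet or are joined by an edge. In this case $G-R$ has diameter less than $4c$, and $G^d-R$ is complete. Otherwise, the two balls are the components of $G-R$. Each is a clique in $G^d$, and for $z$ in the ball of $a$ and $z'$ in the ball of $b$ we have
\[
\dist_G(z,z')=\dist_{G-R}(z,a)+(m+1)+\dist_{G-R}(b,z').
\]
So the closed neighborhood of a vertex in $G^d-R$ depends only on its ball and its distance from the center. In both cases there are at most $2c$ possibilities.

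Hence $\nu_{G^d}(X)\le2d+2c+1$. Proposition~\ref{prop:cw}(ii) gives $\cw(G^d)\le2d+2c+2\le3d$, a contradiction.
\end{proof}

\section{The dichotomy for two connected forbidden induced subgraphs}\label{sec:main}

We can now derive the main result of~\cite{BGMS}.

\begin{theorem}[Bonomo, Grippo, Milani\v c, and Safe~{\cite[Theorem~6.5]{BGMS}}]\label{thm:main}
For connected graphs $A$ and $B$, the class of $\{A,B\}$-free graphs is of power-bounded clique-width if and only if
\begin{enumerate}[(a)]
\item $A$ or $B$ is a path, or
\item up to exchanging $A$ and $B$, we have $A\cong S_{1,j,k}$ and $B\cong T_{1,j',k'}$ for some $j,k,j',k'\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) or (b) holds, then for large $h$ each of $S_{1,h,h}$ and $T_{1,h,h}$ contains $A$ or $B$. Every $\{A,B\}$-free graph is then $\{S_{1,h,h},T_{1,h,h}\}$-free, and Theorem~\ref{thm:upper} applies.

Conversely, suppose that $\cw(G^d)\le\ell$ for all $\{A,B\}$-free graphs $G$, and that neither $A$ nor $B$ is a path. Choose an odd $r>\max\{\ell,2\}$ and an integer $t>\max\{|V(A)|,|V(B)|\}$. By Theorem~\ref{thm:helix} and Proposition~\ref{prop:hosts}(i), each of $W_{r,t}$, $L_{r,t}$, $J_r$, and $I_r$ contains $A$ or $B$. By Proposition~\ref{prop:hosts}(iii), one of $A,B$ is some $S_{i,j,k}$ and one is some $T_{i',j',k'}$. These two graphs differ, since only the second has a triangle, so we may assume $A=S_{i,j,k}$ and $B=T_{i',j',k'}$.

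Finally, apply Proposition~\ref{prop:hosts}(ii). The triangle-free graph $J_r$ must contain $A$, so $A$ is $S_{2,2,2}$-free. The claw-free graph $I_r$ must contain $B$, so $B$ is $T_{2,2,2}$-free. Thus $\min\{i,j,k\}=\min\{i',j',k'\}=1$, which is (b).
\end{proof}

\section{Discussion}\label{sec:discussion}

The linear dependence on $d$ in Theorem~\ref{thm:upper} is the right one. The two-way infinite path is a $1$-helix, so by Theorem~\ref{thm:helix} the $d$-th power of some finite path has clique-width at least $d$; the exact value for long paths is $d+2$~\cite{HMPR}. Consequently, in case (b) of Theorem~\ref{thm:main}, the largest clique-width of a $d$-th power lies between $d$ and $3d$ for all sufficiently large $d$.

The same tools give the classification for a single, possibly disconnected, forbidden induced subgraph $H$~\cite[Theorem~6.1]{BGMS}. If the $H$-free graphs are of power-bounded clique-width, then $W_{r,t}$ and $I_r$ both contain $H$ for large $r$ and $t$, so every component of $H$ is a path by Proposition~\ref{prop:hosts}. Conversely, a disjoint union of paths is contained in both $S_{1,k,k}$ and $T_{1,k,k}$ for large $k$, and Theorem~\ref{thm:upper} applies. Pairs $A,B$ with a disconnected member are outside the scope of Theorem~\ref{thm:main}, and we have not attempted to classify them.

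\end{document}
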